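\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{Th}{Theorem}
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{exa}[Th]{Example}
\newtheorem{Hyp}[Th]{Hypothesis}
\newtheorem{Not}[Th]{Notation}

\newcommand\blfootnote[1]{%
  \begingroup
  \renewcommand\thefootnote{}\footnote{#1}%
  \addtocounter{footnote}{-1}%
  \endgroup}

\begin{document}

\title{On semiproportional characters and classes of finite solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
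\maketitle
\blfootnote{\textup{2020} \textit{Mathematics Subject Classification}:
\textup{20C15; 20D10}}

\begin{abstract}
We study pairs of rows, and pairs of columns, of the character table of a
finite group whose ratio takes only two values. Belonogov conjectured that two
irreducible characters with this property have the same degree, and that, for
two conjugacy classes with this property, the size of one divides the size of
the other. We give a procedure which builds such pairs from a partition of a
subset of a module into affine subspaces, and we deduce that both conjectures
fail for solvable groups. Whenever $m$ and $n$ are coprime and $m^2+n^2$ is a
prime power, we obtain two semiproportional irreducible characters whose
degrees have ratio $m/n$. These ratios are dense in the positive real numbers.
\end{abstract}

\section{Introduction}

Two distinct irreducible characters of a finite group are orthogonal, so they
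are never proportional. A basic question about character tables is how close to
being proportional they can be. The closest situation is the following one,
which Belonogov studied in a long series of papers.

\begin{Def}
Two characters $\varphi$ and $\psi$ of a finite group $G$ are
\emph{semiproportional} if they are not proportional, and there is a union $M$
of conjugacy classes of $G$ such that
\begin{enumerate}
\item the restrictions of $\varphi$ and $\psi$ to $M$ are proportional,
\item the restrictions of $\varphi$ and $\psi$ to $G\setminus M$ are
proportional.
\end{enumerate}
Similarly, two distinct conjugacy classes of $G$ are \emph{semiproportional} if
the irreducible characters of $G$ can be divided into two sets, on each of
which the two corresponding columns of the character table are proportional.
\end{Def}

The standard example comes from a subgroup $M$ of index two. If $\varepsilon$
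is the linear character with kernel $M$, and $\varphi$ is an irreducible
character with $\varepsilon\varphi\neq\varphi$, then $\varphi$ and
$\varepsilon\varphi$ are semiproportional. In general, if $\varphi$ and $\psi$
are irreducible and semiproportional, and the notation is chosen so that
$1\in M$, then the orthogonality relations give
$$\psi=a\varphi\ \text{ on }M\quad\text{and}\quad
\psi=-a^{-1}\varphi\ \text{ on }G\setminus M,\quad\text{where }
a=\psi(1)/\varphi(1).$$
The \emph{semiproportional character conjecture} of Belonogov (see \cite{B05}
and \cite[Problem 18.20]{KN}) asserts that $a$ is always $1$. He also proposed
a counterpart for the columns (see \cite{B15}). The two statements are as
follows.
\begin{enumerate}[(A)]
\item Two semiproportional irreducible characters of a finite group have the
same degree.
\item If two conjugacy classes of a finite group are semiproportional, then the
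size of one of them divides the size of the other.
\end{enumerate}

In \cite{B05}, Conjecture (A) is proved for the direct product of a $2$-group
and a group of odd order, and it is shown to pass from two groups to their
direct product. The semiproportional irreducible characters of the symmetric
groups are described in \cite{B04}, and the alternating groups are the subject
of \cite{B08} and its sequels. For the groups $\operatorname{Sp}_4(q)$ and
$\operatorname{PSp}_4(q)$, Conjecture (A) is verified in \cite{B12}, and
Conjecture (B), for odd $q$, in \cite{B15}. A theorem of Higgs \cite{Hi} can
also be read as a case of (A). If exactly two irreducible characters of $G$ lie
over a $G$-invariant irreducible character of a normal subgroup $M$, then they
are semiproportional, and his theorem says that they have the same degree. To
our knowledge, no counterexample to (A) or (B) has been given.\medskip

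We will show that both conjectures are false, even for solvable groups. More
precisely, let $m$ and $n$ be coprime positive integers such that $m^2+n^2$ is
a prime power. We construct a solvable group of derived length at most $4$ with
semiproportional irreducible characters $\varphi$ and $\psi$ such that
$$\psi(1)/\varphi(1)=m/n.$$
Thus $2$, $4$, $3/2$ and $4/3$ all occur as ratios of degrees, and the ratios
which occur are dense in the positive real numbers. In particular, (A) cannot
be repaired by bounding the ratio, or by asking only that one degree divide the
other. Likewise, any two coprime positive integers whose sum is a prime power
are, up to a common factor, the sizes of two semiproportional classes of a
solvable group. See Theorem~\ref{thm:characters}, Theorem~\ref{thm:classes} and
Corollary~\ref{cor:dense}. The proofs use only Clifford theory and linear
algebra over finite fields.\medskip

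The paper is arranged as follows. In Section~\ref{sec:clifford}, we consider
groups with an elementary abelian normal subgroup $W$. We reduce the problem to
finding two orbits of linear characters of $W$, with prescribed stabilizers,
for which two linear combinations $\alpha$ and $\beta$ of the orbit sums have
disjoint supports.

Section~\ref{sec:new} contains the main tool. We show there that a much weaker
property is enough: the support of $\beta$ should be covered, in an invariant
way, by disjoint affine subspaces on which $\alpha$ is constant and $\beta$ has
sum zero. For this, we embed $W$ in a commutative algebra and use a group of
units to perform a Fourier transform along each of these subspaces
(Theorem~\ref{thm:separation}).

In Section~\ref{sec:construction}, we construct orbits with this weaker
property. Finally, in Section~\ref{sec:consequences}, we combine these results
to obtain the counterexamples, and we describe the case where the ratio of the
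degrees is $2$.

\section{Groups with an elementary abelian normal subgroup}
\label{sec:clifford}

In this section, we translate the two conjectures into a question on orbit
sums. Proposition~\ref{prop:characters} deals with characters and
Proposition~\ref{prop:classes} with conjugacy classes.

\subsection{Setting}

Let $p$ be a prime number and $\F$ be the field with $p$ elements. For
$x\in\F$, we put $e(x)=\exp(2\pi i x/p)$. Unless otherwise stated, vector
spaces, algebras and linear maps are over $\F$, and all groups and modules are
finite. If a group $Y$ acts linearly on $W$, then it acts on the dual space
$W^*$ by $(yf)(w)=f(y^{-1}w)$. The linear characters of the additive group $W$
are the $e\circ f$ for $f\in W^*$. For $F\subseteq W^*$ and $w\in W$, we set
$$\sigma_F(w)=\sum_{f\in F}e(f(w)).$$
We will often use the following fact: if a linear form $f$ is not constant on
an affine subspace $\Pi$, then $\sum_{w\in\Pi}e(f(w))=0$. An orbit is called
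\emph{regular} if its points have trivial stabilizers.

\begin{Hyp}
\label{hyp:gamma}
Let $\Gamma_1$ and $\Gamma_2$ be abelian groups of coprime orders $n_1$ and
$n_2$, such that $N=n_1+n_2$ is a power of $p$. We set
$\Gamma=\Gamma_1\times\Gamma_2$ and $S=S_1\sqcup S_2$. Here $S_i$ is a copy of
$\Gamma_i$, on which $\Gamma_i$ acts by translation and the other factor of
$\Gamma$ acts trivially.
\end{Hyp}

Note that $p$ does not divide $|\Gamma|$. Indeed, if it divided one of $n_1$
and $n_2$, then it would divide both.

\begin{Def}
\label{def:system}
Assume Hypothesis~\ref{hyp:gamma}. An \emph{orbit system} is a triple
$(X,W,(F_s)_{s\in S})$, where
\begin{enumerate}
\item $X$ is a group on which $\Gamma$ acts by automorphisms, and $W$ is an
$\F[X\rtimes\Gamma]$-module,
\item the $F_s$ are pairwise distinct regular orbits of $X$ on $W^*$, and
$\gamma F_s=F_{\gamma s}$ for all $\gamma\in\Gamma$ and $s\in S$.
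\end{enumerate}
For $i\in\{1,2\}$, the set $O_i=\bigcup_{s\in S_i}F_s$ is then an orbit of
$X\rtimes\Gamma$ of size $n_i|X|$. We attach to the system the two functions
\begin{equation}
\label{eq:alphabeta}
\alpha=\sigma_{O_1}+\sigma_{O_2}\quad\text{and}\quad
\beta=n_2\,\sigma_{O_1}-n_1\,\sigma_{O_2}
\end{equation}
on $W$. They are invariant under $X\rtimes\Gamma$. We say that the system is
\emph{separated} if $\alpha(w)\beta(w)=0$ for all $w\in W$.
\end{Def}

\subsection{From orbits to characters}

For a positive integer $m$, let $U_m$ be the group of upper unitriangular
$3\times3$ matrices $(u_{ij})$ over $\Z/m\Z$. Its center $Z_m$ is defined by
$u_{12}=u_{23}=0$, and $U_m/Z_m\simeq(\Z/m\Z)^2$. The formula
$\exp(2\pi i u_{13}/m)$ defines a linear character of the abelian normal
subgroup given by $u_{12}=0$. We write $\zeta_m$ for its restriction to $Z_m$,
and $\eta_m$ for the induced character of $U_m$. Summing over the conjugates,
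we obtain
\begin{equation}
\label{eq:heisenberg}
\eta_m(u)=\begin{cases}
m\,\zeta_m(u)&\text{if }u\in Z_m,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In particular, $\eta_m$ has norm $1$, so it is irreducible.

\begin{Prop}
\label{prop:characters}
Assume Hypothesis~\ref{hyp:gamma} holds with $\Gamma_1=U_n/Z_n$ and
$\Gamma_2=U_m/Z_m$, and let $(X,W,(F_s))$ be a separated orbit system. Let
$\widetilde\Gamma=U_n\times U_m$ act on $X$ and $W$ through $\Gamma$. Then the
group
$$G=W\rtimes(X\rtimes\widetilde\Gamma)$$
has semiproportional irreducible characters $\varphi$ and $\psi$ with
$\varphi(1)=mn^2|X|$ and $\psi(1)=m^2n|X|$.
\end{Prop}

\begin{proof}
Write $Y=X\rtimes\widetilde\Gamma$, $Z=Z_n\times Z_m$ and
$\zeta=\zeta_n\times\zeta_m$. The subgroup $Z$ is central in $G$. We use the
method of little groups \cite[\S8.2, Proposition 25]{Se}: if $f\in W^*$ and
$\eta$ is an irreducible character of the stabilizer $Y_f$, then the character
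$wy\mapsto e(f(w))\eta(y)$ of $W\rtimes Y_f$ induces irreducibly to $G$.

Let $s\in S_1$ and $f\in F_s$. The stabilizer of the set $F_s$ in
$\widetilde\Gamma$ is that of $s$, namely $Z_n\times U_m$. Since $X$ acts
regularly on $F_s$, the projection $Y\to\widetilde\Gamma$ restricts to an
isomorphism $Y_f\to Z_n\times U_m$. Moreover, $Z\subseteq Y_f$, and this
isomorphism is the identity on $Z$. Let $\eta$ be the character of $Y_f$
corresponding to $\zeta_n\times\eta_m$, and let $\varphi$ be the irreducible
character of $G$ obtained from $f$ and $\eta$. By~(\ref{eq:heisenberg}), the
character which we induce vanishes outside the normal subgroup $W\times Z$,
hence so does $\varphi$. For $w\in W$ and $z\in Z$, the induction formula gives
$$\varphi(wz)=m\,\sigma_{O_1}(w)\,\zeta(z).$$
In the same way, starting from $s\in S_2$ and $\eta_n\times\zeta_m$, we obtain
an irreducible character $\psi$ of $G$ which vanishes outside $W\times Z$ and
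satisfies
$$\psi(wz)=n\,\sigma_{O_2}(w)\,\zeta(z).$$
Since $n_1=n^2$ and $n_2=m^2$, the degrees are as stated. Since $O_1\neq O_2$,
the irreducible characters $\varphi$ and $\psi$ are distinct, so they are not
proportional. Now~(\ref{eq:alphabeta}) gives
$$(n\varphi+m\psi)(wz)=mn\,\alpha(w)\zeta(z)\quad\text{and}\quad
(m\varphi-n\psi)(wz)=\beta(w)\zeta(z).$$
The system being separated, the function $(n\varphi+m\psi)(m\varphi-n\psi)$ is
zero on $G$. Let $M$ be the set of zeros of $m\varphi-n\psi$. It is a union of
conjugacy classes, and we have $\psi=\frac mn\varphi$ on $M$ and
$\psi=-\frac nm\varphi$ on $G\setminus M$.
\end{proof}

\subsection{From orbits to conjugacy classes}

For the columns of the character table, no condition on the stabilizers is
needed.

\begin{Prop}
\label{prop:classes}
Let $Y$ be a group, $W$ be an $\F Y$-module, and $O_1$ and $O_2$ be distinct
orbits of $Y$ on $W^*$. Assume that, for every $w\in W$, we have
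$$\sigma_{O_1}(w)+\sigma_{O_2}(w)=0\quad\text{or}\quad
|O_2|\,\sigma_{O_1}(w)=|O_1|\,\sigma_{O_2}(w).$$
Then $O_1$ and $O_2$ are semiproportional conjugacy classes of $W^*\rtimes Y$.
\end{Prop}

\begin{proof}
Since $W^*$ is abelian, $O_1$ and $O_2$ are conjugacy classes. Choose
$f_i\in O_i$, and let $\chi$ be an irreducible character of $W^*\rtimes Y$. A
module affording $\chi$ contains a non-zero vector on which $W^*$ acts by a
linear character, say $f\mapsto e(f(w))$ with $w\in W$. The class sum of $O_i$
acts on this vector by $\sigma_{O_i}(w)$, and on the whole module by the scalar
$|O_i|\chi(f_i)/\chi(1)$. These two numbers are therefore equal. It follows
that $\chi(f_2)=-\frac{|O_1|}{|O_2|}\chi(f_1)$ or $\chi(f_2)=\chi(f_1)$, as
required.
\end{proof}

\begin{exa}
\label{ex:S6}
The assumption of Proposition~\ref{prop:classes} holds whenever $O_1\cup O_2$
is an affine subspace. Indeed, the second equality holds if $f\mapsto f(w)$ is
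constant on this subspace, and the first one holds otherwise. For instance,
take $p=2$, and let $\sym_6$ act on $W^*=\F^6/\langle(1,\ldots,1)\rangle$ by
permuting the coordinates. The images of the vectors of odd weight form an
affine subspace. It is the union of two orbits, of sizes $6$ and $10$, which
come from the vectors of weights $1$ and $3$. Hence the group
$W^*\rtimes\sym_6$, of order $23040$, is a counterexample to (B). It is not
solvable.
\end{exa}

\begin{Rem}
\label{rk:line}
It is tempting to look for a counterexample to (A) in the same way. For $n=1$
and $m=2$, we need two orbits whose sizes are in the ratio $1:4$, and the
partition of $\F_5$ into $\{0\}$ and $\F_5^\times$ has the required orbit sums.
But the group which permutes the four non-zero points is cyclic, whereas
Proposition~\ref{prop:characters} requires a Klein four group. In the next
section, we replace this single line by a family of affine subspaces whose
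directions are allowed to vary.
\end{Rem}

\section{Constructing separated orbit systems}
\label{sec:new}

We now give a procedure which starts from an orbit system and a suitable family
of affine subspaces, and produces a separated orbit system.

\subsection{Setting}

Throughout this section, we work under Hypothesis~\ref{hyp:gamma} and the
following one.

\begin{Hyp}
\label{hyp:partition}
Let $(X,W,(F_s))$ be an orbit system, with functions $\alpha$ and $\beta$. Let
$\mathcal P$ be a set of pairwise disjoint non-empty affine subspaces of $W$,
none of which contains $0$, such that:
\begin{enumerate}[(i)]
\item $\mathcal P$ is permuted by $X\rtimes\Gamma$ and by the scalars
$\F^\times$;
\item $\beta$ vanishes outside the union of the members of $\mathcal P$;
\item for every $\Pi\in\mathcal P$, the function $\alpha$ is constant on $\Pi$,
and $\sum_{w\in\Pi}\beta(w)=0$.
\end{enumerate}
\end{Hyp}

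We first embed $W$ in an algebra in which its lines are multiplicatively
independent. This is a standard use of logarithmic derivatives.

\begin{lemma}
\label{lem:algebra}
There is a finite commutative algebra $A$, containing $W$ as a subspace, such
that:
\begin{enumerate}
\item the action of $\GL(W)$ on $W$ extends to an action on $A$ by algebra
automorphisms;
\item every non-zero element of $W$ is a unit of $A$;
\item every function $W\setminus\{0\}\to\F$ which is constant on the orbits of
$\F^\times$ extends to a group homomorphism $A^\times\to(\F,+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be a finite extension field of $\F$ with $|L|>2|W|$. Let $\Phi$ be the
set of pairs $(f,g)$ of linear maps $W\to L$ such that $f$ is injective. This
set is not empty. We define $A$ as the algebra of all functions from $\Phi$ to
$L[\epsilon]/(\epsilon^2)$, and we identify $w\in W$ with the function
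$$(f,g)\longmapsto f(w)+\epsilon\,g(w).$$
If $w\neq0$, then $f(w)\neq0$ for all $(f,g)\in\Phi$, so this function is a
unit. The formula $(xa)(f,g)=a(f\circ x,g\circ x)$, for $x\in\GL(W)$ and
$a\in A$, defines the required action. This proves 1 and 2.

The map $a_0+\epsilon a_1\mapsto a_1/a_0$, applied at each point of $\Phi$,
gives a homomorphism $\ell$ from $A^\times$ to the additive group $L^\Phi$. It
is trivial on $\F^\times$. Let $w_1,\ldots,w_t$ be representatives for the
orbits of $\F^\times$ on $W\setminus\{0\}$. To prove 3, it suffices to show
that $\ell(w_1),\ldots,\ell(w_t)$ are linearly independent over $\F$, because
we can then compose $\ell$ with a suitable linear form.

Suppose that $\sum_i c_i\,\ell(w_i)=0$ with $c_i\in\F$. Fix $j$, and a linear
map $g:W\to L$ with $g(w_j)\neq0$. We regard the $w_i$ as pairwise
non-proportional polynomials of degree one on the $L$-vector space
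$\operatorname{Hom}_\F(W,L)$, and we consider the polynomial
$$Q=\sum_{i=1}^t c_i\,g(w_i)\prod_{l\neq i}w_l.$$
By assumption, $Q$ vanishes at every injective $f$. On the other hand,
$w_1\cdots w_t$ vanishes at every $f$ which is not injective. So
$Qw_1\cdots w_t$ vanishes everywhere. Its degree is at most $2t-1<|L|$, hence
it is the zero polynomial, and $Q=0$. Reducing modulo the prime element $w_j$,
which does not divide $\prod_{l\neq j}w_l$, we obtain $c_j\,g(w_j)=0$. Thus
$c_j=0$, and the result follows.
\end{proof}

\begin{lemma}
\label{lem:units}
There is a subgroup $H$ of $A^\times$, stable under $X\rtimes\Gamma$, such that
$$Hw\cap W=\F^\times\Pi\quad\text{for all }\Pi\in\mathcal P\text{ and }
w\in\Pi.$$
\end{lemma}

\begin{proof}
Let $H$ be generated by $\F^\times$ and by the elements $w'w^{-1}$, where $w$
and $w'$ lie in the same member of $\mathcal P$. It is stable under
$X\rtimes\Gamma$ by Hypothesis~\ref{hyp:partition}(i). Let $w\in\Pi$ with
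$\Pi\in\mathcal P$. By construction, $\F^\times\Pi\subseteq Hw\cap W$.

By Lemma~\ref{lem:algebra}, there is a homomorphism $\rho:A^\times\to\F$ which
is $1$ on $\F^\times\Pi$ and $0$ on the other non-zero elements of $W$. The set
$\F^\times\Pi$ is a union of members of $\mathcal P$, and the members of
$\mathcal P$ are pairwise disjoint. So $\rho$ is constant on each of them. It
is also trivial on $\F^\times$, whose order is prime to $p$. Hence $\rho$ is
trivial on $H$, and it takes the value $1$ on $Hw$. This gives the other
inclusion.
\end{proof}

\subsection{The new orbit system}

\begin{Th}
\label{thm:separation}
Under Hypothesis~\ref{hyp:partition}, there is a separated orbit system
$(X',V,(F'_s))$, where $X'$ is the semidirect product of an abelian normal
subgroup with $X$, both factors being $\Gamma$-stable.
\end{Th}

\begin{proof}
Let $A$ and $H$ be as in Lemmas~\ref{lem:algebra} and~\ref{lem:units}. The dual
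space $A^*$ is an $A$-module, with $(yg)(u)=g(yu)$ for $y,\,u\in A$ and
$g\in A^*$. We set
$$V=A\oplus A^*\quad\text{and}\quad R=\{r\in A^*\mid r|_W=0\},$$
and we identify $V^*$ with $A^*\oplus A$, the value of $(g,y)$ at $(u,z)$ being
$g(u)+z(y)$. The abelian group $R\times H$ acts linearly on $V^*$ by
$$(r,h)\cdot(g,y)=(hg+hyr,\,hy).$$
The group $X\rtimes\Gamma$ acts on $A$ by algebra automorphisms and stabilizes
$W$ and $H$. So it acts on $V^*$ and on $R\times H$, and these actions are
compatible with the one above. Putting $X'=(R\times H)\rtimes X$, we obtain an
action of $X'\rtimes\Gamma$ on $V^*$, and by duality on $V$. For $s\in S$, we
define
$$F'_s=\{(yg,y)\mid y\in H,\ g\in A^*,\ g|_W\in F_s\}.$$
The element $(yg,y)$ determines $y$ and $g$, because $y$ is a unit. Hence the
$F'_s$ are pairwise disjoint, and they have size $|H||R||X|=|X'|$. In terms of
the pair $(g,y)$, the element $(r,h)$ acts by $(g,y)\mapsto(g+r,hy)$, and
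$X\rtimes\Gamma$ acts on both entries. So $F'_s$ is $X'$-stable, and
$\gamma F'_s=F'_{\gamma s}$ for $\gamma\in\Gamma$. Using $H$, we can make $y$
equal to $1$. Using $X$, we can then move $g|_W$ to any element of $F_s$, and
using $R$, we can move $g$ to any linear form with the same restriction to $W$.
Thus $F'_s$ is a regular orbit of $X'$, and $(X',V,(F'_s))$ is an orbit system.

We now compute its functions $\alpha'$ and $\beta'$. For $a\in A$, the sum
$\sum_{r\in R}e(r(a))$ is $|R|$ if $a\in W$, and $0$ otherwise. So, for
$(u,z)\in V$, we have
\begin{align*}
\sigma_{F'_s}(u,z)&=\sum_{y\in H}e(z(y))\sum_{g|_W\in F_s}e(g(yu))\\
&=|R|\sum_{y\in H,\ yu\in W}\sigma_{F_s}(yu)\,e(z(y)).
\end{align*}
By linearity, the same formula expresses $\alpha'$ in terms of $\alpha$, and
$\beta'$ in terms of $\beta$. If $Hu$ meets no member of $\mathcal P$, then
$\beta'(u,z)=0$ by Hypothesis~\ref{hyp:partition}(ii).

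Assume then that $Hu$ meets some $\Pi\in\mathcal P$. In this case $u$ is a
unit, and $Hu\cap W=\F^\times\Pi$ by Lemma~\ref{lem:units}. Let $\lambda$ be
the linear form $w\mapsto z(u^{-1}w)$ on $W$. The change of variable $w=yu$
gives
$$\alpha'(u,z)=|R|\sum_{w\in\F^\times\Pi}\alpha(w)\,e(\lambda(w))
\quad\text{and}\quad
\beta'(u,z)=|R|\sum_{w\in\F^\times\Pi}\beta(w)\,e(\lambda(w)).$$
The set $\F^\times\Pi$ is a disjoint union of members $c\Pi$ of $\mathcal P$,
which are all cosets of the same subspace $E$ of $W$. We apply
Hypothesis~\ref{hyp:partition}(iii) to each of them.
\begin{itemize}
\item Suppose that $\lambda$ vanishes on $E$. On each $c\Pi$, the form
$\lambda$ is constant and $\beta$ has sum zero. Hence $\beta'(u,z)=0$.
\item Suppose that $\lambda$ does not vanish on $E$. On each $c\Pi$, the
function $\alpha$ is constant and $e\circ\lambda$ has sum zero. Hence
$\alpha'(u,z)=0$.
\end{itemize}
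In all cases $\alpha'(u,z)\beta'(u,z)=0$, so the system is separated.
\end{proof}

\section{An orbit system with an affine partition}
\label{sec:construction}

In this section, we assume Hypothesis~\ref{hyp:gamma}, and we construct data
satisfying Hypothesis~\ref{hyp:partition}. The support of $\beta$ will be a
union of regular $X$-orbits indexed by $S\times D$, where $D$ is an auxiliary
module. We will choose representatives for these orbits which fill up exactly
$N$ affine subspaces.

\subsection{A family of permutations}

Let $k_0$ be a finite extension field of $\F$ with
$|k_0|\geq\max(p^N,N|\Gamma|)$. Let $D=k_0^\Gamma$ be the algebra of functions
from $\Gamma$ to $k_0$. On this algebra, and on all the algebras of functions
on $\Gamma$ below, $\Gamma$ acts by $(\gamma x)(\delta)=x(\gamma^{-1}\delta)$.
Since $N$ and $|D|$ are powers of $p$ and $N\leq|D|$, the number $|D|/N$ is an
integer.

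\begin{lemma}
\label{lem:permutations}
There is a family $(\pi_d)_{d\in D}$ of permutations of $S$ such that:
\begin{enumerate}
\item $\pi_{\gamma d}(\gamma s)=\gamma\,\pi_d(s)$ for all $\gamma\in\Gamma$,
$d\in D$ and $s\in S$;
\item for all $s\in S$ and $i\in\{1,2\}$, the number of $d\in D$ with
$\pi_d(s)\in S_i$ is $n_i|D|/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fixed points of a non-trivial element of $\Gamma$ form a proper
$k_0$-subspace of $D$. So at most $|\Gamma||D|/|k_0|\leq|D|/N$ elements of $D$
have a non-trivial stabilizer. Let $d_1,\ldots,d_\nu$ be representatives for
the regular orbits of $\Gamma$ on $D$. Then $\nu n_1n_2\geq(N-1)|D|/N$. Since
$\max(n_1,n_2)\leq N-1$, we obtain
$$\nu\min(n_1,n_2)\geq|D|/N.$$
We can thus choose integers $c_1,\ldots,c_\nu$ between $0$ and $\min(n_1,n_2)$
whose sum is $|D|/N$. Let $\pi_{d_l}$ exchange $c_l$ points of $S_1$ with $c_l$
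points of $S_2$, and fix the other points. We put
$\pi_{\gamma d_l}=\gamma\pi_{d_l}\gamma^{-1}$ for $\gamma\in\Gamma$, and we let
$\pi_d$ be the identity when the orbit of $d$ is not regular. Then 1 holds.

The number of pairs $(s,d)\in S_1\times D$ with $\pi_d(s)\in S_2$ is
$|\Gamma|\sum_l c_l=n_1n_2|D|/N$. By 1, and because $\Gamma$ is transitive on
$S_1$, each $s\in S_1$ occurs in the same number of these pairs, that is, in
$n_2|D|/N$ of them. For the remaining $n_1|D|/N$ values of $d$, we have
$\pi_d(s)\in S_1$. This proves 2 for $s\in S_1$, and the case $s\in S_2$ is
symmetric.
\end{proof}

Our next aim is to recover $\pi_d(s)$ by applying a linear map to a quotient of
two affine functions of $d$.

\begin{Not}
\label{not:K}
Let $\Lambda$ be the permutation $\F\Gamma$-module with basis $S$, so that
$S\subseteq\Lambda$ and $|\Lambda|=p^N$. Let $k_1$ be a field of order $|D|$,
and $\iota:D\to k_1$ be a linear bijection. Let $k=k_1(\xi)$ be an extension of
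$k_1$ of degree $|D|$. We choose surjective linear maps $t_0:k_0\to\Lambda$ and
$t_1:k_1\to\Lambda$, and we put $t=t_1\circ\Tr_{k/k_1}:k\to\Lambda$, which is
also surjective. We consider the algebra
$$K=k_0^\Gamma\times k^\Gamma=D\times k^\Gamma,$$
and we write $x\mapsto\overline x$ for the projection $K\to D$. Finally, we
define a linear map
$$T:K\longrightarrow\Lambda,\quad
(x',x'')\longmapsto\sum_{\delta\in\Gamma}
\delta\cdot\bigl(t_0(x'(\delta))+t(x''(\delta))\bigr),$$
and we set $C=\ker T$.
\end{Not}

The map $T$ commutes with the action of $\Gamma$. The algebra $K$ is a product
of $2|\Gamma|$ fields, and the restriction of $T$ to each of them is
surjective.

\begin{lemma}
\label{lem:interpolation}
There are elements $a_s\in K$ for $s\in S$, and units $b_d\in K^\times$ for
$d\in D$, such that:
\begin{enumerate}
\item the map $d\mapsto b_d$ is affine, and $\overline{b_d}=1$ for all
$d\in D$;
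\item $\gamma a_s=a_{\gamma s}$ and $\gamma b_d=b_{\gamma d}$ for all
$\gamma\in\Gamma$, $s\in S$ and $d\in D$;
\item $T(a_sb_d^{-1})=\pi_d(s)$ for all $s\in S$ and $d\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
First, we show that the elements $(\xi+\iota(d))^{-1}$, for $d\in D$, form a
basis of $k$ over $k_1$. Suppose that $\sum_d c_d(\xi+\iota(d))^{-1}=0$ with
$c_d\in k_1$. Then the polynomial $\sum_d c_d\prod_{d'\neq d}(x+\iota(d'))$ has
degree less than $|D|$ and vanishes at $x=\xi$, so it is zero. Evaluating it at
$x=-\iota(d)$, we get $c_d=0$, which proves the claim.

The trace form of $k$ over $k_1$ is non-degenerate, $t_1$ is surjective, and
$|\Gamma|$ is invertible in $\F$. So, for each $s\in S$, there is
$\omega_s\in k$ such that
$$t\left(\frac{\omega_s}{\xi+\iota(d)}\right)=\frac1{|\Gamma|}\,\pi_d(s)
\quad\text{for all }d\in D.$$
We set
$$a_s=\bigl(0,\ \delta\mapsto\omega_{\delta^{-1}s}\bigr)\quad\text{and}\quad
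b_d=\bigl(1,\ \delta\mapsto\xi+\iota(\delta^{-1}d)\bigr).$$
Since $\xi\notin k_1$, each $b_d$ is a unit. Properties 1 and 2 follow from the
definition. Finally, part 1 of Lemma~\ref{lem:permutations} gives
$$T(a_sb_d^{-1})
=\sum_{\delta\in\Gamma}\delta\cdot
t\left(\frac{\omega_{\delta^{-1}s}}{\xi+\iota(\delta^{-1}d)}\right)
=\frac1{|\Gamma|}\sum_{\delta\in\Gamma}
\delta\cdot\pi_{\delta^{-1}d}(\delta^{-1}s)=\pi_d(s),$$
as required.
\end{proof}

\subsection{The orbits and their sums}

We keep Notation~\ref{not:K}, and we set
$$W=K\oplus K\oplus D\quad\text{and}\quad X=K^\times\times C.$$
The abelian group $X$ acts linearly on $W$ by
\begin{equation}
\label{eq:action}
(y,c)\cdot(a,b,d)=\bigl(y(a+cb),\ yb,\ \overline y\,d\bigr).
\end{equation}
The group $\Gamma$ acts componentwise on $X$ and $W$, and this makes $W$ a
module for $X\rtimes\Gamma$. Write $K=\prod_{i\in I}K_i$ as a product of
fields, and let $\tau:K\to\F$ be the sum of the traces $\Tr_{K_i/\F}$. The form
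$\tau$ is $\Gamma$-invariant, and the pairing $(x,y)\mapsto\tau(xy)$ is
non-degenerate. For $y\in K^\times$ and $x\in K$, we define $f_{y,x}\in W^*$ by
$$f_{y,x}(a,b,d)=\tau\bigl(y(a-xb)\bigr).$$
These linear forms are pairwise distinct. For $(y_1,c)\in X$ and
$\gamma\in\Gamma$, we have
$$(y_1,c)^{-1}\cdot f_{y,x}=f_{yy_1,\,x-c}\quad\text{and}\quad
\gamma f_{y,x}=f_{\gamma y,\gamma x}.$$
Hence, if we put
$$F_s=\{f_{y,x}\mid y\in K^\times,\ T(x)=s\}\quad\text{for }s\in S,$$
then $(X,W,(F_s))$ is an orbit system. The following computation is a variant,
for a product of fields, of the character sum attached to a partial spread in
Dillon's construction of difference sets \cite{Di}. We write $[P]$ for $1$ or
$0$, according to whether the statement $P$ is true or false.

\begin{Prop}
\label{prop:sums}
Let $w=(a,b,d)\in W$.
\begin{enumerate}
\item If $b$ is not a unit, then $\sigma_{F_s}(w)$ does not depend on $s\in S$.
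\item If $b$ is a unit, then $\sigma_{F_s}(w)=|K|\,[T(ab^{-1})=s]-|C|$.
\end{enumerate}
\end{Prop}

\begin{proof}
Summing first over $y\in\prod_iK_i^\times$, we obtain
\begin{equation}
\label{eq:product}
\sigma_{F_s}(w)=\sum_{x\in T^{-1}(s)}\ \prod_{i\in I}
\bigl(|K_i|\,[a_i=x_ib_i]-1\bigr).
\end{equation}
For $J\subseteq I$, write $K_J=\prod_{i\in J}K_i$. If $J\neq I$, then the
linear map $K\to\Lambda\times K_J$ given by $T$ and the projection is
surjective, because $T$ is surjective on any $K_i$ with $i\notin J$. So every
fibre of the projection $T^{-1}(s)\to K_J$ has exactly $|C|/|K_J|$ elements,
whatever $s$ is.

If $b$ is not a unit, then $b_i=0$ for some $i$. The product
in~(\ref{eq:product}) then depends only on the projection of $x$ to
$K_{I\setminus\{i\}}$, and 1 follows.

Assume now that $b$ is a unit. Expanding the product in~(\ref{eq:product})
gives
$$\sigma_{F_s}(w)=\sum_{J\subseteq I}(-1)^{|I\setminus J|}\,|K_J|\cdot
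\bigl|\{x\in T^{-1}(s)\mid x_i=a_ib_i^{-1}\text{ for all }i\in J\}\bigr|.$$
The term with $J=I$ is $|K|\,[T(ab^{-1})=s]$. Any other term is equal to
$(-1)^{|I\setminus J|}|C|$, and the sum of these is $-|C|$. This proves 2.
\end{proof}

\subsection{The affine partition}

\begin{Th}
\label{thm:partition}
There is a set $\mathcal P$ of affine subspaces of $W$ such that the orbit
system $(X,W,(F_s))$ above and $\mathcal P$ satisfy
Hypothesis~\ref{hyp:partition}.
\end{Th}

\begin{proof}
We consider the set
$$B=\{(a,b,d)\in W\mid b\in K^\times,\ T(ab^{-1})\in S\},$$
which does not contain $0$. By Proposition~\ref{prop:sums}, if $w\notin B$,
then $\sigma_{F_s}(w)$ does not depend on $s$, so $\beta(w)=0$. For
$w=(a,b,d)\in B$, the same proposition gives
\begin{equation}
\label{eq:values}
\alpha(w)=|K|-N|C|\quad\text{and}\quad
\beta(w)=\begin{cases}
\phantom{-}n_2|K|&\text{if }T(ab^{-1})\in S_1,\\
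-n_1|K|&\text{if }T(ab^{-1})\in S_2.
\end{cases}
\end{equation}

Next, we describe the orbits of $X$ on $B$. By~(\ref{eq:action}), the set $B$
is $X$-stable and the map
$$\kappa:B\longrightarrow S\times D,\quad
(a,b,d)\longmapsto\bigl(T(ab^{-1}),\ \overline b^{\,-1}d\bigr)$$
is constant on orbits. Every orbit contains an element with $b=1$, and two such
elements with the same image under $\kappa$ are conjugate under $C$. So
$\kappa$ separates the orbits. Moreover, these orbits are regular. Indeed, if
$(y,c)$ fixes $(a,b,d)\in B$, then $yb=b$, so $y=1$, and then $cb=0$, so $c=0$.

With the elements of Lemma~\ref{lem:interpolation}, we put
$$w_{s,d}=(a_s,b_d,d)\quad\text{and}\quad\Pi_s=\{w_{s,d}\mid d\in D\}.$$
By that lemma, $\Pi_s$ is an affine subspace contained in $B$, we have
$\gamma\Pi_s=\Pi_{\gamma s}$ for $\gamma\in\Gamma$, and
$$\kappa(w_{s,d})=(\pi_d(s),d).$$
Since each $\pi_d$ is a permutation, the map $(s,d)\mapsto(\pi_d(s),d)$ is a
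bijection of $S\times D$. Hence the $w_{s,d}$ form a system of representatives
for the orbits of $X$ on $B$, and every element of $B$ can be written uniquely
as $xw_{s,d}$ with $(x,s,d)\in X\times S\times D$. In other words,
$$\mathcal P=\{x\Pi_s\mid x\in X,\ s\in S\}$$
is a partition of $B$ into affine subspaces. It remains to check the three
conditions.
\begin{enumerate}[(i)]
\item The set $\mathcal P$ is permuted by $X\rtimes\Gamma$. By
(\ref{eq:action}), multiplication by a scalar $\mu\in\F^\times$ is the action
of $(\mu,0)\in X$. So $\mathcal P$ is also permuted by $\F^\times$.
\item We have seen that $\beta$ vanishes outside $B$.
\item By~(\ref{eq:values}), $\alpha$ is constant on $B$. Since $\beta$ is
$X$-invariant,~(\ref{eq:values}) and part 2 of Lemma~\ref{lem:permutations}
give
$$\sum_{w\in x\Pi_s}\beta(w)=\sum_{d\in D}\beta(w_{s,d})
=n_2|K|\,\frac{n_1|D|}N-n_1|K|\,\frac{n_2|D|}N=0.$$
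\end{enumerate}
This completes the proof.
\end{proof}

\section{Consequences for the conjectures of Belonogov}
\label{sec:consequences}

\subsection{General case}

By Theorems~\ref{thm:partition} and~\ref{thm:separation}, whenever
Hypothesis~\ref{hyp:gamma} holds, there is a separated orbit system
$(X',V,(F'_s))$ with $X'=(R\times H)\rtimes X$, where $R\times H$ and $X$ are
abelian and $\Gamma$-stable. We now apply the results of
Section~\ref{sec:clifford} to this system.

\begin{Th}
\label{thm:characters}
Let $m$ and $n$ be coprime positive integers such that $m^2+n^2$ is a prime
power. Then there is a finite solvable group, of derived length at most $4$,
with semiproportional irreducible characters $\varphi$ and $\psi$ such that
$\psi(1)/\varphi(1)=m/n$. In particular, Conjecture~\textup{(A)} is false.
\end{Th}

\begin{proof}
Hypothesis~\ref{hyp:gamma} holds for $\Gamma_1=U_n/Z_n$ and
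$\Gamma_2=U_m/Z_m$, where $p$ is the prime dividing $m^2+n^2$. By
Proposition~\ref{prop:characters}, the group
$G=V\rtimes(X'\rtimes\widetilde\Gamma)$ has semiproportional irreducible
characters of degrees $mn^2|X'|$ and $m^2n|X'|$. Since $Z=Z_n\times Z_m$ is
central in $G$, the normal series
$$1\leq V\leq V(R\times H)\leq V(R\times H)XZ\leq G$$
has the abelian factors $V$, $R\times H$, $X\times Z$ and $\Gamma$. For the
last assertion, we take $m=2$ and $n=1$.
\end{proof}

\begin{Th}
\label{thm:classes}
Let $n_1$ and $n_2$ be coprime positive integers such that $n_1+n_2$ is a prime
power. Then there is a finite solvable group, of derived length at most $4$,
with semiproportional conjugacy classes $O_1$ and $O_2$ such that
$|O_2|/|O_1|=n_2/n_1$. In particular, Conjecture~\textup{(B)} is false for
solvable groups.
\end{Th}

\begin{proof}
We take $\Gamma_i$ cyclic of order $n_i$. The orbits $O_1$ and $O_2$ of the
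separated system have sizes $n_1|X'|$ and $n_2|X'|$, and they satisfy the
assumption of Proposition~\ref{prop:classes} by~(\ref{eq:alphabeta}). So they
are semiproportional classes of $V^*\rtimes(X'\rtimes\Gamma)$. This group has a
normal series with the abelian factors $V^*$, $R\times H$, $X$ and $\Gamma$.
For the last assertion, we take $n_1=2$ and $n_2=3$.
\end{proof}

\subsection{The case $p=5$}

\begin{exa}
Take $m=2$ and $n=1$. Then $\Gamma$ is a Klein four group, $S$ consists of a
fixed point and a regular orbit, and $\widetilde\Gamma$ is dihedral of order
$8$. Each $\pi_d$ is the identity or a transposition which moves the fixed
point. The five regular orbits $F'_s$ give, by induction from $V$, five
irreducible characters $\theta_0,\ldots,\theta_4$ of $V\rtimes X'$, all of
degree $|X'|$. The group $\Gamma$ fixes $\theta_0$ and permutes the other four
regularly. At every element of $V\rtimes X'$, the sum
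$\theta_1+\cdots+\theta_4$ is equal to $4\theta_0$ or to $-\theta_0$. These
characters thus satisfy the same relation as the five linear characters of
$\F_5$ in Remark~\ref{rk:line}, but with a non-cyclic group of symmetries. The
characters $\varphi$ and $\psi$ of $G$ restrict to $2\theta_0$ and to
$\theta_1+\cdots+\theta_4$, and we have
$$\psi(1)=2\varphi(1)\quad\text{and}\quad
\psi(g)\in\{2\varphi(g),\,-\tfrac12\varphi(g)\}\ \text{ for all }g\in G.$$
\end{exa}

The prime $5$ alone already gives a dense set of ratios.

\begin{Cor}
\label{cor:dense}
The numbers $\psi(1)/\varphi(1)$, where $\varphi$ and $\psi$ are
semiproportional irreducible characters of a finite solvable group, are dense
in the positive real numbers.
\end{Cor}

\begin{proof}
For $j\geq1$, write $(2+i)^j=u_j+iv_j$ with $u_j,\,v_j\in\Z$, so that
$u_j^2+v_j^2=5^j$. The Gaussian prime $2-i$ does not divide $(2+i)^j$, so $5$
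does not divide both $u_j$ and $v_j$. Hence $u_j$ and $v_j$ are coprime, and in
particular non-zero. It follows that the argument $\vartheta$ of $2+i$ is not a
rational multiple of $\pi$. The numbers $|v_j/u_j|=|\tan j\vartheta|$ are then
dense in the positive real numbers, and they all occur by
Theorem~\ref{thm:characters}.
\end{proof}

\begin{Rem}
The groups of Theorem~\ref{thm:characters} are very large, and we have not
tried to minimize their orders. The condition on $m^2+n^2$ is used in
Lemma~\ref{lem:permutations}, where $N$ has to divide the size of a vector
space. We do not know whether it is necessary. For example, we do not know
whether the degrees of two semiproportional irreducible characters can have
ratio $3$.
\end{Rem}

\end{document}
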